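\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}{d_{TV}}

\title{Circular Trace Reconstruction After One Random Bit Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{circular trace reconstruction}, one must recover a circular string of length $n$ from independent traces, each obtained by deleting every bit with a fixed probability $q$. Linear strings are now known to need only quasipolynomially many traces. The proof is built around the first position at which two strings differ, and circular strings have no such position.

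We prove two main results. First, for every $n$ and \emph{every} circular string, flipping a single uniformly random bit yields, with probability $1-o(1)$, a string that can be reconstructed from $\exp((\log n)^{O(1)})$ traces. Second, for uniformly random strings and for strings smoothed at a constant rate, circular or linear, the sample complexity is polynomially equivalent to that of worst-case linear trace reconstruction at length $\Theta(\log n)$. In particular, $\exp((\log\log n)^{3+o(1)})$ traces and polynomial time suffice. The previous bounds for random circular strings and for smoothed strings were $n^{O(1)}$. This answers a question of Narayanan and Ren and a question of Chen, De, Lee, Servedio, and Sinha.
\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is what remains after each bit is deleted independently with probability $q$. Trace reconstruction \cite{BKKM04} asks how many independent traces determine the string. For fixed $q$, let $W(n)$ be the least number of traces from which every linear string of length $n$ can be recovered with probability $2/3$. For years, the known bounds on $W(n)$ were exponentially far apart \cite{DOS17,NP17,Cha21}. Burudgunte, Valiant, and Wang \cite{BVW26b} recently proved a quasipolynomial upper bound, and two preprints \cite{Ope26a,Ope26b} give
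\begin{equation}\label{Known}
n^{\Omega(\log\log n)}\le W(n)\le \exp\left(O\left((\log n)^3(\log\log n)^6\right)\right).
\end{equation}

Narayanan and Ren \cite{NR21} introduced \emph{circular trace reconstruction}. Here the bits lie on a circle, a trace is the circular string of retained bits read from a random starting bit, and the goal is to recover the string up to rotation. They showed that $\exp(\tilde O(n^{1/3}))$ traces suffice when $n$ has at most two prime factors, and that $n^{O(1)}$ traces suffice for a random string. They asked whether the bounds for linear strings can be matched, whether every length can be handled, and whether random strings need only $n^{o(1)}$ traces.

\subsection{Main Results and Comparison to Linear Trace Reconstruction}

Our first result is a quasipolynomial bound for all lengths, under the smallest possible random perturbation of a worst-case string. We prove it in Section \ref{OneFlip}.

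\begin{theorem}\label{FlipThm}
There is an absolute constant $C$ such that for every $0<q<1$ and all sufficiently large $n$, there is a set $\mathcal E$ of circular strings of length $n$ with the following properties.
\begin{enumerate}
\item[(a)] One algorithm reconstructs every $x\in\mathcal E$ from $\exp((\log n)^C)$ traces, with failure probability at most $2^{-n}$.
\item[(b)] For every circular string of length $n$, all but at most $n/\log^{10}n$ of its $n$ single-bit flips produce a string in $\mathcal E$.
\end{enumerate}
\end{theorem}

The flip is made once, before any traces are drawn. The algorithm knows neither the original string nor the position of the flip. In the language of smoothed analysis, we obtain the following.

\begin{corollary}\label{FlipCor}
Start from any circular string of length $n$ and flip each bit independently with probability $\sigma\le 1/2$, where $\sigma n\to\infty$. With probability $1-o(1)$, the result can be reconstructed from $\exp((\log n)^C)$ traces.
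\end{corollary}

For comparison, the subword method of \cite{CDLSS21,NR21} needs $n^{O(1/\sigma)}$ traces, and so gives no subexponential bound when $\sigma\le(\log n)/n$. We emphasize that we do not settle the unperturbed worst case: we do not prove that $\mathcal E$ contains every string.

Our other results concern strings with a constant amount of randomness in each bit. Call a string \emph{$\sigma$-random} if its bits are independent and each equals $1$ with some probability in $[\sigma,1-\sigma]$. These probabilities, which we call the biases, are arbitrary. This includes uniformly random strings and the smoothed model of \cite{CDLSS21}.

\begin{theorem}\label{AvgThm}
Fix $0<q<1$ and $0<\sigma\le1/2$. There is a constant $C$ such that a $\sigma$-random string of length $n$, circular or linear, can be reconstructed from $W(\lceil C\log n\rceil)^C$ traces with failure probability at most $n^{-10}$. The algorithm does not need to know the biases, and for rational $q$ it runs in time $n^{O(1)}$.
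\end{theorem}

\begin{theorem}\label{LowerThm}
Fix $q$ and $\sigma$ as above. There is a constant $c>0$ such that for any biases, known to the algorithm or not, $W(\lfloor c\log n\rfloor)^{1/8}$ traces allow a $\sigma$-random string, circular or linear, to be reconstructed with probability only $o(1)$.
\end{theorem}

So four problems (circular or linear, random or smoothed) have the complexity of the worst-case linear problem at length $\Theta(\log n)$, up to polynomial changes. By \eqref{Known}, each needs between $(\log n)^{\Omega(\log\log\log n)}$ and $\exp((\log\log n)^{3+o(1)})$ traces, and any improvement to \eqref{Known} carries over. This resolves the third open problem of \cite{NR21}. Chen et al.\ \cite{CDLSS21} asked whether smoothed linear strings require $n^{\Omega(1)}$ traces. For constant perturbation rates, Theorem \ref{AvgThm} shows that they do not.

\subsection{Motivation and Relation to Other Work}

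Circular strings model plasmid and mitochondrial DNA \cite{NR21}. They also test how much reconstruction algorithms depend on a known starting point. The quasipolynomial bound of \cite{BVW26b} zooms out from the first discrepancy of two strings, and the algorithms for random strings \cite{PZ17,HPPZ20,Rub23} extend a known prefix. Neither makes sense on a circle. For constant-sparse circular strings, see \cite{BVW26a}.

Section \ref{OneFlip} uses two ideas of \cite{BVW26b}. One is to pass through $O(\log\log n)$ scales by multiplying a bounded number of statistics at each scale, as in multi-reference alignment \cite{PWBRS19}. The other is that a signal which starts abruptly has a non-negligible Fourier transform at most frequencies. Lemmas \ref{Edge} and \ref{Discrepancy} are versions of their results, reproved in the form we need. What is new here is the notion of a landmark, the proof that a random flip creates one, and the descent from a landmark, which compares two strings that are not known to agree anywhere.

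Rubinstein \cite{Rub23}, building on \cite{HPPZ20}, reduced uniformly random linear strings to a ``shifted'' variant of the worst-case problem, and also allowed insertions. Our reduction is to the ordinary worst-case problem. Our alignment test descends from the block-sum tests of \cite{PZ17,HPPZ20}, whose extension to smoothed strings was left unclear in \cite{CDLSS21}. Counting contiguous substrings by analytic continuation is due to \cite{CDLSS21,NR21}. Theorem \ref{LowerThm} is a routine adaptation of an argument in \cite{MPV14}.

\subsection{Proof Overview}

For Theorem \ref{FlipThm}, we build a hierarchy of smooth local statistics, called features. A feature at one scale is a product of at most four windowed Fourier coefficients of features at the scale below, whose frequencies nearly cancel. If the traces of $x$ and $y$ are close in law, then their coarsest features agree up to a shift. We can push this agreement down one scale near a position $s$, provided that most of the relevant Fourier coefficients of $x$ at $s$ are not tiny. A landmark is a position where this holds at every scale. Descending at a landmark, we find a stretch on which $x$ and $y$ agree bit by bit. The first discrepancy after that stretch would then be visible at a scale where agreement is already known, so $x=y$.

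To produce a landmark, consider the strings obtained by flipping one of several nearby bits. The difference of any two of them starts abruptly, so they can both have tiny coefficients at only a few frequencies. Their sets of bad frequencies are thus nearly disjoint, and at each scale at most four of these sets can be large.

For Theorem \ref{AvgThm}, we enumerate polynomially many tests, one of which recognizes any given region of the string. A test that rarely fires twice in the same trace must be tied to a single region, and this can be checked from the data. Near that region, there are words of length $O(\log\log n)$ that occur only once. Two such words let us cut out, in expectation, an exact trace of the $O(\log n)$ bits between them. These bits form an instance of the worst-case linear problem.

\subsection{Outline}

Section \ref{Prelim} collects preliminaries. Sections \ref{OneFlip}, \ref{Average}, and \ref{Lower} prove Theorems \ref{FlipThm}, \ref{AvgThm}, and \ref{LowerThm}, respectively. Section \ref{Conclusion} lists open problems. Three computations are deferred to Appendix \ref{Omitted}.

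\section{Preliminaries}\label{Prelim}

Throughout, $p=1-q$, logarithms are natural, and $n$ is sufficiently large in terms of the fixed parameters. We identify a circular string with an $n$-periodic sequence indexed by $\BZ$. Our algorithms never use the starting point of a circular trace. We write $\nu_x$ for the law of the circular trace of $x$, and $\mu_u$ for the law of the trace of a linear word $u$.

\begin{proposition}[folklore]\label{Scheffe}
Suppose that a family of at most $2^n$ distributions contains one that is at total variation distance at least $\Delta$ from all the others. Given $O(n/\Delta^2)$ samples from it, one can identify it with failure probability at most $2^{-n}$.
\end{proposition}

Indeed, compare each pair on the event where their probabilities differ most, and output a member that wins all its comparisons.

Let $\Delta(m)$ be the least value of $\TV(\mu_u,\mu_{u'})$ over distinct $u,u'\in\{0,1\}^m$. Padding with zeros shows that $\Delta$ is nonincreasing. By subadditivity of total variation and Proposition \ref{Scheffe},
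\begin{equation}\label{WDelta}
\frac1{3\Delta(m)}\le W(m)\le O\left(\frac m{\Delta(m)^2}\right).
\end{equation}
The only facts about $W$ used in our proofs are that, for large $m$,
\begin{equation}\label{Crude}
m^{1.4}\le W(m)\le\exp(O(m^{1/3})).
\end{equation}
The lower bound follows from \cite{Cha21}, and the upper bound is from \cite{DOS17,NP17}.

Finally, we need an extrapolation lemma, proved in Appendix \ref{ExtraProof}.

\begin{lemma}\label{Extra}
There is $C=C(q)$ such that for all $M\ge2$ and $0<\delta<1$, there is an explicit linear functional $T$ on functions analytic in $|w|\le1/2$ with the following properties. First, $|TG|\le(M/\delta)^C\sup|G|$. Second, if $G(w)=H(q+pw)$, where $H$ is analytic with $|H(\zeta)|\le M$ for $|\zeta|\le(1+q)/2$, then $|TG-H(0)|\le\delta$.
\end{lemma}

\section{One Random Flip: Upper Bound}\label{OneFlip}

Let $K$ be the absolute constant chosen in Lemma \ref{Edge}, and set
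\[C_0=4K+10,\qquad B=(\log n)^{44\log C_0+3}.\]
Define scales $L_0<\dots<L_r$ by $L_r=n/B$ and $L_{\ell+1}=L_\ell^{1.1}$, where $r$ is as large as possible subject to $L_0\ge B^{100}$. Then $L_0<B^{110}$ and $r\le11\log\log n$, so
\begin{equation}\label{BBig}
C_0^{4r}\log^3n\le B.
\end{equation}
Let $k=\lceil L_0^{1.05}\rceil$ and $G_L(v)=L^{-1}e^{-\pi v^2/L^2}$. In this section, a string is an arbitrary sequence indexed by $\BZ$ unless we say that it is circular.

\begin{definition}
A \emph{feature} $f$ assigns to each string $x$ a function $f_x$ of a real variable. There is one feature of level $0$ for each $w\in\{0,1\}^k$, namely
\[f_x(t)=\frac12\sum_{j:\;x_{j-k+1}\cdots x_j=w}G_{L_0}(j-t).\]
If $f$ has level $\ell<r$, its \emph{packet} of frequency $\omega$ is
\[V_\omega f_x(t)=\int f_x(t+v)\,G_{L_{\ell+1}}(v)\,e^{-\ii\omega v}\,dv.\]
A feature of level $\ell+1$ is a product of at most four packets of (possibly different) features of level $\ell$, whose frequencies $\omega_a$ satisfy $|\omega_a|\le L_{\ell+1}^{-2/3}$ and $|\sum_a\omega_a|\le1/L_{\ell+1}$.
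\end{definition}

Since $\overline{V_\omega f}=V_{-\omega}\bar f$, the features of each level are closed under conjugation. On the real line, all features and packets are bounded by $1$.

\begin{lemma}\label{Basic}
Let $f$ have level $\ell$. Then $f_x$ extends to an entire function, and for real $t,u,\omega$:
\begin{enumerate}
\item[(a)] $|f_x(t+\ii u)|\le2\exp(13u^2/L_\ell^2)$.
\item[(b)] If $x$ and $y$ agree on $[t-R-k,t+R]$, then $|f_x-f_y|(t+\ii u)\le18\exp((13u^2-R^2)/L_\ell^2)$. If also $\ell<r$ and $R\ge L_{\ell+1}$, then $|V_\omega f_x(t)-V_\omega f_y(t)|\le\exp(-R^2/L_{\ell+1}^2)$.
\item[(c)] If $\ell<r$, then $|V_\omega f_x(t)|\le2\exp(-\omega^2L_\ell^2/56)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $0$, the bounds on $f$ follow from $|G_L(v+\ii u)|=G_L(v)e^{\pi u^2/L^2}$ and a Gaussian tail bound. Now let $L=L_{\ell+1}$, and write a packet as $\int f_x(v)G_L(v-t)e^{-\ii\omega(v-t)}dv$. Replacing $t$ by $t+\ii u$ multiplies the modulus of the kernel by $e^{\pi u^2/L^2-\omega u}$. In a feature of level $\ell+1$, these factors multiply to at most $e^{4\pi u^2/L^2+|u|/L}\le2e^{13u^2/L^2}$. This gives (a).

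For (b), suppose $R\ge L$. Splitting at $|v|=0.9R$ and using induction,
\[\int|f_x-f_y|(t+v)\,G_L(v)\,dv\le2e^{-2.5R^2/L^2}+18e^{-0.01R^2/L_\ell^2}\le e^{-R^2/L^2}.\]
This bounds the difference of packets. Changing the four factors one at a time gives (b) at level $\ell+1$. For $R<L$, that bound follows from (a).

For (c), move the contour to $\operatorname{Im}v=u$. The integral is at most $2\exp(14u^2/L_\ell^2+\omega u)$. Take $u=-\omega L_\ell^2/28$.
\end{proof}

In the next definition and two lemmas, $\ell<r$, $\log n\le E\le B$, $L=L_{\ell+1}$, and $\Omega=20\sqrt E/L_\ell$. Note that $2\Omega\le L^{-2/3}$ and $L\le e^E/B$.

\begin{definition}
Let $Z_x$ be the set of $\omega\in[-2\Omega,2\Omega]$ such that $|V_\omega f_x(s)|\le e^{-KE}$ for all features $f$ of level $\ell$. We say that $x$ is \emph{$(\ell,E)$-rich} at $s$ if $Z_x$ has Lebesgue measure less than $\Omega$.
\end{definition}

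Richness of just one of two strings lets us pass from a level to the level below.

\begin{lemma}\label{Descent}
Suppose that $x$ is $(\ell,E)$-rich at $s$. Let $y$ be a string and $t$ a real number such that $|g_x(s)-g_y(t)|\le e^{-C_0E}$ for all features $g$ of level $\ell+1$. Then for all $f$ of level $\ell$ and all real $v$,
\[|f_x(s+v)-f_y(t+v)|\le\exp(-2E+\pi v^2/L^2).\]
\end{lemma}

\begin{proof}
For each $|\omega|\le\Omega$, richness gives $\alpha\in[-\Omega,\Omega]$ with $\alpha\notin Z_x$ and $\omega-\alpha\notin Z_x$. So there is a product $P^\omega$ of two packets, of total frequency $\omega$, with $|P^\omega_x(s)|>e^{-2KE}$. Let $\rho(\omega)=P^\omega_y(t)/P^\omega_x(s)$.

The product $P^0$ is a feature, and so is $P^\omega\overline{P^{\omega'}}$ whenever $|\omega-\omega'|\le1/L$. Hence
\[|\rho(0)-1|\le e^{-10E},\qquad|\rho(\omega)\overline{\rho(\omega')}-1|\le e^{-10E}.\]
Comparing with the case $\omega=\omega'$ gives $|\rho(\omega)-\rho(\omega')|\le3e^{-10E}$. We can walk from $0$ to any $\omega\in[-\Omega,\Omega]$ in at most $n$ such steps, so $|\rho(\omega)-1|\le e^{-8E}$.

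Next, $V_\omega f\cdot\overline{P^\omega}$ is a feature. Dividing its discrepancy by $\overline{P^\omega_x(s)}$, we get
\[|V_\omega f_x(s)-V_\omega f_y(t)|\le e^{-7E}\qquad(|\omega|\le\Omega).\]
For $|\omega|>\Omega$ we use Lemma \ref{Basic}(c). Fourier inversion now gives $|f_x(s+v)-f_y(t+v)|\,G_L(v)\le e^{-6E}$, which implies the claim.
\end{proof}

\begin{lemma}\label{Edge}
The following holds if $K$ is a large enough absolute constant. Suppose that $x$ and $y$ agree at all positions less than $d$, that $f$ has level $\ell$, and that $|f_x(d)-f_y(d)|\ge e^{-E}$. If $|s-d|\le L_0$, then the set
\[Y=\left\{\omega\in[-2\Omega,2\Omega]:|V_\omega f_x(s)-V_\omega f_y(s)|\le3e^{-KE}\right\}\]
has measure at most $\Omega/100$.
\end{lemma}

\begin{proof}
Let $h(v)=f_x(d+v)-f_y(d+v)$, and define the entire function
\[H(z)=\int h(v)\,G_L(v+d-s)\,e^{-zv}\,dv.\]
Then $|H(\ii\omega)|=|V_\omega f_x(s)-V_\omega f_y(s)|$. By Lemma \ref{Basic}(a) and (b),
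\[|h(v+\ii u)|\le18\exp\left((13u^2-\min(v,0)^2)/L_\ell^2\right).\]
Put $\lambda=\sqrt E/L_\ell=\Omega/20$. For $0\le a\le2\lambda$ and real $v$, we have $-\min(v,0)^2/L_\ell^2-av\le E$. Moving the contour as in Lemma \ref{Basic}(c) therefore gives
\[|H(a+\ii\omega)|\le18e^E\exp(-\omega^2L_\ell^2/56)\le e^{2E}\qquad(0\le a\le2\lambda).\]
By Fourier inversion,
\[\left|\frac1{2\pi}\int H(\lambda+\ii\omega)\,d\omega\right|=|h(0)|\,G_L(d-s)\ge e^{-2E}.\]
The range $|\omega|>\Omega$ contributes at most $e^{-5E}$. So there is $z_0=\lambda+\ii\omega_0$ with $|\omega_0|\le\Omega$ and $|H(z_0)|\ge e^{-3E}$.

The function $\log|H|-2E$ is subharmonic and nonpositive on the strip $0\le\operatorname{Re}z\le2\lambda$. It is at least $-5E$ at $z_0$ and at most $-KE$ on $\ii Y$. Hence $\ii Y$ has harmonic measure at most $5/K$ as seen from $z_0$. By scaling, this harmonic measure has density at least $c/\lambda$ on $\ii[-2\Omega,2\Omega]$, for an absolute constant $c>0$. Thus $Y$ has measure at most $5\lambda/(cK)$.
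\end{proof}

At level $0$, features can locate exact occurrences of words. Call a word of length $k$ \emph{aperiodic} if it has no period at most $k/3$.

\begin{lemma}\label{Aperiodic}
\begin{enumerate}
\item[(a)] If two distinct words of length $k$ have a common prefix of length at least $2k/3$, then at least one of them is aperiodic.
\item[(b)] Suppose that an aperiodic word $w$ ends at position $d$ of $x$, and let $f$ be its feature. Let $t$ be real, and let $\delta\le\infty$ be the distance from $t$ to the nearest position at which $w$ ends in $y$. Then $f_x(d)-f_y(t)\ge\min(\delta,1)^2L_0^{-3}-e^{-B^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $w,w'$ have periods $a,b\le k/3$ and first differ at position $j>a+b$. Then $w_j=w_{j-a}=w'_{j-a}=w'_{j-a-b}=w'_{j-b-a}$. Likewise $w'_j=w'_{j-b}=w_{j-b}=w_{j-b-a}=w'_{j-b-a}$, a contradiction.

For (b), note that $f_x(d)\ge1/(2L_0)$. Occurrences of $w$ are more than $k/3$ apart, so at most one occurrence in $y$ ends within $k/6$ of $t$. It contributes at most $e^{-\pi\delta^2/L_0^2}/(2L_0)$ to $f_y(t)$. The others contribute at most $e^{-(k/6L_0)^2}\le e^{-B^2}$ in total.
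\end{proof}

We use two sequences of precisions:
\[E_\ell=C_0^\ell\log n,\qquad F_\ell=C_0^\ell E_r^3\qquad(0\le\ell\le r).\]
By \eqref{BBig}, they all lie between $\log n$ and $B$.

\begin{lemma}\label{Discrepancy}
Suppose that $x$ and $y$ agree at all positions less than $d$ and differ at $d$. Then for each $\ell\le r$, some feature of level $\ell$ has $|f_x(d)-f_y(d)|\ge e^{-E_\ell}$. For $\ell=0$, agreement is needed only at the $k-1$ positions before $d$.
\end{lemma}

\begin{proof}
For $\ell=0$, one of the two words of length $k$ ending at $d$ is aperiodic, and Lemma \ref{Aperiodic}(b) applies with $\delta\ge1$.

Suppose that $f$ works at level $\ell$, and let $E=E_\ell$. Assume for contradiction that all features of level $\ell+1$ agree at $d$ to within $e^{-C_0E}$. For $|\omega|\le2\Omega$, one such feature is $|V_\omega f|^2$. So if $|V_\omega f_x(d)|\le e^{-KE}$, then $|V_\omega f_y(d)|\le2e^{-KE}$. Thus, taking $s=d$, the set $Z_x$ is contained in the set $Y$ of Lemma \ref{Edge}, and $x$ is $(\ell,E)$-rich at $d$. Lemma \ref{Descent} gives $|f_x(d)-f_y(d)|\le e^{-2E}$, a contradiction.
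\end{proof}

\begin{definition}
An integer $s$ is a \emph{landmark} of $x$ if $x_{s-k+1}\cdots x_s$ is aperiodic and $x$ is $(\ell,F_\ell)$-rich at $s$ for every $\ell<r$. For circular $x$, let
\[a_x=\frac1n\sum_{j=1}^nx_je^{-2\pi\ii j/n},\qquad\phi_x(t)=a_xe^{2\pi\ii t/n}.\]
Let $\mathcal E$ be the set of circular strings $x$ that have a landmark and satisfy $|a_x|\ge n^{-2}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{FlipThm}(b)]
Let $x^j$ be the circular string obtained from $x$ by flipping position $j$. Divide a period into blocks of $\lfloor L_0\rfloor$ consecutive positions, the last block possibly shorter. Fix a block with last position $s$. We claim that $s$ is a landmark of $x^j$ for all but at most $4r+1$ positions $j$ in the block.

By Lemma \ref{Aperiodic}(a), aperiodicity fails for at most one $j$. Now fix $\ell<r$ and $E=F_\ell$. Let $\hat x^j$ be the sequence $x$ with position $j$ flipped but its translates by multiples of $n$ unchanged. By Lemma \ref{Basic}(b) with $R=n/2$, the packets of $x^j$ and $\hat x^j$ at $s$ differ by at most $e^{-B^2/4}\le e^{-KE}/2$.

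For $j<j'$ in the block, $\hat x^j$ and $\hat x^{j'}$ first differ at $j$. Lemma \ref{Discrepancy} gives a feature to which Lemma \ref{Edge} applies, and $Z_{x^j}\cap Z_{x^{j'}}$ lies in the resulting set $Y$. So the sets $Z_{x^j}$ have pairwise intersections of measure at most $\Omega/100$. If five of them had measure at least $\Omega$, their union would have measure at least $4.9\Omega$, which is impossible inside $[-2\Omega,2\Omega]$. So richness fails for at most four $j$ at each level. This proves the claim.

Finally, $a_{x^j}=a_x\pm e^{-2\pi\ii j/n}/n$, so $|a_{x^j}|<n^{-2}$ for at most two $j$. In total, at most $(4r+1)\lceil n/\lfloor L_0\rfloor\rceil+2\le n/\log^{10}n$ flips fail.
\end{proof}

We now connect features to traces. The next lemma is where the bound $L^{-2/3}$ on frequencies is used. We prove it in Appendix \ref{EstProof}.

\begin{lemma}\label{Estimate}
Let $f$ be a feature of level $r$ or the constant $1$, and let $j,j'\ge0$ be integers with $j+j'\le B^2$. For circular $x$, let
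\[\Phi(x)=\frac1n\int_0^nf_x(t)\,\phi_x(t)^j\,\overline{\phi_x(t)}^{\,j'}\,dt.\]
If $\TV(\nu_x,\nu_y)\le\exp(-B^{125})$, then $|\Phi(x)-\Phi(y)|\le\exp(-B^4)$.
\end{lemma}

\begin{lemma}\label{Top}
Let $x,y$ be circular, with $|a_x|\ge n^{-2}$ and $\TV(\nu_x,\nu_y)\le\exp(-B^{125})$. Then there is a real $\tau$ such that $|f_x(t)-f_y(t+\tau)|\le e^{-B}$ for all features $f$ of level $r$ and all real $t$.
\end{lemma}

\begin{proof}
Write $f_x(t)=\sum_jc_j(x)e^{2\pi\ii jt/n}$. Lemma \ref{Basic}(a) and a contour shift give
\begin{equation}\label{Coeff}
|c_j(x)|\le2\exp(-j^2/(2B^2)).
\end{equation}
By Lemma \ref{Estimate}, each of the quantities $|a_x|^2$, $c_j(x)\overline{a_x}^{\,j}$, and $c_{-j}(x)a_x^j$, for $0\le j\le B^2$, changes by at most $\exp(-B^4)$ when $x$ is replaced by $y$. Choose $\tau$ so that $a_ye^{2\pi\ii\tau/n}/a_x$ is a positive real number. This number is $1+O(n^4e^{-B^4})$. Since $|a_x|^j\ge n^{-2B^2}$, we get $|c_j(x)-c_j(y)e^{2\pi\ii j\tau/n}|\le e^{-B^3}$ for $|j|\le B^2$. Sum these bounds, and use \eqref{Coeff} for the other $j$.
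\end{proof}

\begin{proof}[Proof of Theorem \ref{FlipThm}(a)]
Let $x\in\mathcal E$ have a landmark $s$, and suppose that $\TV(\nu_x,\nu_y)\le\exp(-B^{125})$. By Proposition \ref{Scheffe}, it suffices to show that $y$ is a rotation of $x$.

Take $\tau$ from Lemma \ref{Top}, and let $t=s+\tau$ and $\Lambda=E_r$, so that $F_0=\Lambda^3$. The features of level $r$ agree at $(s,t)$ to within $e^{-F_r}$. Apply Lemma \ref{Descent} with $E=F_\ell$ for $\ell=r-1,\dots,0$. At each step, the conclusion at $v=0$ is the hypothesis for the next step. We find that every feature of level $\ell$ satisfies
\begin{equation}\label{Agree}
|f_x(s+v)-f_y(t+v)|\le e^{-F_0}\qquad\text{if }\ell=r\text{ or }|v|\le2\Lambda L_{\ell+1}.
\end{equation}

By Lemma \ref{Aperiodic}(b), the word $x_{s-k+1}\cdots x_s$ ends in $y$ at an integer within $e^{-F_0/3}$ of $t$. Rotate $y$ so that this integer is $s$. Features are $1$-Lipschitz by Lemma \ref{Basic}(a) and Cauchy's estimate. So \eqref{Agree} now holds with $t=s$ and error $2e^{-F_0/3}$.

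Suppose that $x\ne y$, and let $d$ be the first position after $s$ where they differ. Let $\ell\le r$ be the largest level with $\ell=0$ or $2\Lambda L_\ell\le d-s$. Then \eqref{Agree} applies at level $\ell$ with $v=d-s$. If $\ell=0$, this contradicts Lemma \ref{Discrepancy}.

If $\ell\ge1$, let $y'$ equal $x$ at positions up to $s$ and equal $y$ afterwards. Lemma \ref{Discrepancy} gives a feature of level $\ell$ with $|f_x(d)-f_{y'}(d)|\ge e^{-\Lambda}$. Since $y'$ and $y$ agree at all positions greater than $s-k$, Lemma \ref{Basic}(b) with $R=\Lambda L_\ell$ gives $|f_{y'}(d)-f_y(d)|\le18e^{-\Lambda^2}$. But $e^{-\Lambda}-18e^{-\Lambda^2}>2e^{-\Lambda^3/3}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FlipCor}]
With probability $1-o(1)$, the set $S$ of flipped positions satisfies $1\le|S|\le2n/3$. Choose $j\in S$ uniformly. Given $S\setminus\{j\}$, the position $j$ is uniform among at least $n/3$ positions. Apply Theorem \ref{FlipThm} to the string in which $S\setminus\{j\}$ has been flipped.
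\end{proof}

\section{Average Case: Upper Bound}\label{Average}

In this section, we prove Theorem \ref{AvgThm}. Notation from Section \ref{OneFlip} is no longer in force, and constants may depend on $q$ and $\sigma$. We start with a statement about words of constant length, proved in Appendix \ref{BlockProof}.

\begin{lemma}\label{Block}
There is a constant $b\ge3$ with the following property. For any biases of a $\sigma$-random word $w\in\{0,1\}^b$, there are sets $A(w)$ of words of length at most $b$ such that the trace of $w$ lies in $A(w)$ with probability at least $0.9$, while $\BP(y\in A(w))\le b^{-10}$ for every fixed word $y$. Both probabilities include the randomness of $w$.
\end{lemma}

For a large constant $C_1$, set
\[D=\lceil C_1\log n\rceil,\quad h=bD,\quad\Lambda=\lceil\log^2n\rceil,\quad L=\lceil\log^6n\rceil,\quad k=\lceil40\sigma^{-1}\log\log n\rceil.\]
Call a trace \emph{regular} if no $\Lambda$ consecutive bits are deleted. This fails with probability $n^{-\omega(1)}$.

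\begin{definition}
A \emph{test} is a sequence $A_1,\dots,A_D$ of sets of words of length at most $b$. A \emph{match} is a position of the trace at which some substring $y_1\cdots y_D$ ends, where each $y_j$ has length at most $b$ and $y_j\in A_j$ for at least half of the $j$. A trace is \emph{split} if it has two matches at circular distance more than $3h\Lambda$.
\end{definition}

There are $n^{O(1)}$ tests. For a test and a position $s$ of $x$, let $\mathcal M_s$ be the event that $s$ is retained, at least $h$ positions of $(s-h\Lambda,s]$ are retained, and the image of $s$ is a match. This event depends only on the deletions in that interval. In a regular trace, these events describe all the matches.

\begin{lemma}\label{Good}
With probability at least $1-n^{-11}$, a $\sigma$-random circular string $x$ has the following properties.
\begin{enumerate}
\item[(a)] Its $n$ substrings of length $D-1$ are distinct.
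\item[(b)] Every $D$ consecutive positions contain a substring of length $k$ with no other occurrence within distance $L\Lambda$.
\item[(c)] For every arc $J$ of $h$ positions, there is a test such that some $\mathcal M_s$ occurs with probability at least $1/2$, and some $\mathcal M_s$ with $s$ at distance more than $h\Lambda$ from $J$ occurs with probability at most $1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $t$ equations $x_i=x_{i'}$ with $i\ne i'$ and distinct left-hand sides. In the graph they define, a component with $c\ge2$ vertices accounts for at most $c$ equations, and is constant with probability at most $(1-\sigma)^{c-1}\le(1-\sigma)^{c/2}$. So all the equations hold with probability at most $(1-\sigma)^{t/2}$. This gives (a).

For (b), take $g=\lfloor D/k\rfloor$ disjoint substrings of length $k$ among the given positions. A union bound over the offsets shows that they all recur nearby with probability at most $(2L\Lambda(1-\sigma)^{k/2})^g\le e^{-\sigma gk/4}\le n^{-20}$.

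For (c), cut $x$ on $J$ into words $w_1,\dots,w_D$ of length $b$. Let $A_j=A(w_j)$, using Lemma \ref{Block} with the biases of $w_j$. Averaged over $x$, the traces of these words fail to form a match with probability $e^{-\Omega(D)}$. Now fix the deletions and the bits outside $J$, and let $s$ be at distance more than $h\Lambda$ from $J$. The trace bits relevant to $\mathcal M_s$ are then fixed. Summing over the ways to cut them into $y_1,\dots,y_D$, we see that $\mathcal M_s$ has probability at most $(b+1)^D2^Db^{-5D}\le e^{-3D}$. Markov's inequality and a union bound over $s$ and $J$ finish the proof.
\end{proof}

From now on, fix $x$ with these properties. Set
\[\Delta=\Delta(3D),\qquad\delta=\Delta/L^3,\qquad M=L^2(2/p)^{2k}.\]
Take $T$ and $C$ from Lemma \ref{Extra}, and let $U=M(M/\delta)^C$ and $\eta=\delta/(500U)$. We use
\[N=\lceil\eta^{-2}\log^2n\rceil\]
traces. Since $M=(\log n)^{O(1)}$, \eqref{WDelta} and \eqref{Crude} give $N\le W(3D)^{O(1)}$ and $\eta\ge n^{-o(1)}$.

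The algorithm computes $n^{O(1)}$ empirical means. By Hoeffding's inequality, with probability $1-n^{-\omega(1)}$, every empirical probability is accurate to within $\eta/2$, and every empirical mean of a statistic bounded by $U$ is accurate to within $\delta$. We assume that this happens.

We \emph{keep} a test if at least a $0.4$ fraction of the traces have a match and at most an $\eta$ fraction are split. The tests of Lemma \ref{Good}(c) are kept. Conversely, every kept test is tied to one place.

\begin{lemma}\label{Focus}
For every kept test, there is an arc $I$ of $L$ positions with $\BP(\bigcup_{s\notin I}\mathcal M_s)\le100\eta$.
\end{lemma}

\begin{proof}
Let $\psi(S)=\BP(\bigcup_{s\in S}\mathcal M_s)$. This function is subadditive, and is at least $1/4$ on the whole circle. If $S$ and $S'$ are at distance at least $4h\Lambda^2$, then the two events are independent, and together they force a regular trace to be split. Hence $\psi(S)\psi(S')\le3\eta$.

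Cut the circle into cells of length between $4h\Lambda^2$ and $8h\Lambda^2$. Suppose that every cell has $\psi<1/25$. Then some run $S$ of consecutive cells has $1/25\le\psi(S)<2/25$. The complement $S'$ of $S$ and its two neighboring cells has $\psi(S')\ge1/4-4/25$, a contradiction. So some cell has $\psi\ge1/25$. Let $I$ contain that cell and its two neighbors.
\end{proof}

Fix a kept test and any arc $I$ as in Lemma \ref{Focus}. Rotate the indices so that $I=[0,L)$. Let $\pi(s)$ be the probability that $s$ is the first position of $I$ for which $\mathcal M_s$ occurs. Put
\[\rho=1-1/L,\qquad v=(\rho-q)/p,\qquad c(i)=\sum_{s<i}\pi(s)\rho^{i-s-1}.\]
Then $c(i)=0$ for $i\le0$, $c(i)\le4\rho^i$, and $\sum_ic(i)\le L$.

Fix words $\alpha,\beta\in\{0,1\}^k$. A \emph{pair} $(i,j)$ is an occurrence in the periodic sequence $x$, starting at $i$, of a word $\alpha u\beta$ with $|u|=j$. Its \emph{weight} is $c(i)\rho^j$. For a real function $F$ on words with $|F(y)|\le v^{|y|}$, define
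\[\Sigma(F)=\sum_{\text{pairs }(i,j)}c(i)\,\BE_{y\sim\mu_u}[F(y)].\]
Since $\BE_{y\sim\mu_u}[v^{|y|}]=\rho^j$, each term is bounded by the weight of its pair.

\begin{lemma}\label{Cut}
There is a statistic of one trace, bounded by $U$ and not depending on $x$ or $I$, whose mean is within $2\delta$ of $\Sigma(F)$.
\end{lemma}

\begin{proof}
First consider an ideal experiment. With probability $\pi(s)$, we receive a trace $y$ of the infinite sequence $x_{s+1}x_{s+2}\cdots$. Otherwise, we receive the empty word. Define
\[G(w)=p^{-2k}\sum v^{g_0}\,w^{g_1}\,F(y_{\mathrm{mid}}),\]
where the sum is over the occurrences of $\alpha\beta$ as a subsequence of $y$. Here $g_0$ is the number of bits before the occurrence, $g_1$ is the number of bits skipped inside $\alpha$ and inside $\beta$, and $y_{\mathrm{mid}}$ is the word between the last letter of $\alpha$ and the first letter of $\beta$. Summing geometric series gives $|G(w)|\le M$ for $|w|\le1/2$.

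Each occurrence comes from $2k$ retained positions of $x$, and the gaps between these positions are traced independently. So $\BE[G(w)]=H(q+pw)$, where
\[H(\zeta)=\sum c(i)\,\zeta^{g_1}\,\BE[F(\text{trace of }x_{\mathrm{mid}})]\]
is the analogous sum over occurrences of $\alpha\beta$ as a subsequence of $x$, with $i$ the first position of the occurrence. We have $H(0)=\Sigma(F)$, and $|H(\zeta)|\le M$ for $|\zeta|\le(1+q)/2$. By Lemma \ref{Extra}, $|TG|\le U$ and $|\BE[TG]-\Sigma(F)|\le\delta$. Cutting $y$ off after $\lfloor\sqrt n\rfloor$ bits changes $TG$ by $n^{-\omega(1)}$.

Now consider an actual trace. If it has at least $n/(2\Lambda)$ bits, has a match, and is not split, then its matches lie in a short arc. Let $y$ be the $\lfloor\sqrt n\rfloor$ bits after the first match in that arc. In all other cases, let $y$ be empty. Our statistic is $TG$ for this $y$.

The event defining $\pi(s)$ is independent of the deletions at the $\lfloor n/2\rfloor$ positions after $s$. So we can couple the two experiments to agree unless the trace is irregular, is split, or has a match outside $I$. This has probability at most $103\eta$, so it changes the mean by at most $206\eta U\le\delta/2$.
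\end{proof}

Thus we can estimate $\Sigma(F)$ to within $3\delta$. For $0\le\ell\le3D$, consider
\[P=\sum_{\text{pairs}}c(i)\rho^j,\qquad Q_\ell=\sum_{\text{pairs}}c(i)\rho^j(\rho^j-\rho^\ell)^2.\]
These are linear combinations of the values $\Sigma(F)$ for $F(y)=((\rho^a-q)/p)^{|y|}$ with $a=1,2,3$. So we can estimate each of them to within $12\delta$. We \emph{accept} $(\alpha,\beta,\ell)$ if the estimate of $P$ is at least $1/4$ and the estimate of $Q_\ell$ is at most $13\delta$.

\begin{lemma}\label{Pure}
If $(\alpha,\beta,\ell)$ is accepted, then a single pair $(i,\ell)$ carries all but $o(\Delta)$ of the total weight. Moreover, we can determine the word $\alpha u\beta$ of that pair.
\end{lemma}

\begin{proof}
For $j\ne\ell$, we have $|\rho^j-\rho^\ell|\ge1/(2L)$. So the pairs with $j\ne\ell$ have total weight at most $\varepsilon=100L^2\delta=o(\Delta)$.

Let $S$ be the set of $i>0$ such that $(i,\ell)$ is a pair. Then $\sum_{i\in S}c(i)\ge1/5$. For $i<i'$ in $S$, the copy of $\alpha$ at $i$ and the copy of $\beta$ belonging to $i'$ form a pair $(i,\ell+i'-i)$. Its weight is $c(i)\rho^{\ell+i'-i}\ge c(i)c(i')/8$, and different choices of $i<i'$ give different pairs. Hence $\sum_{i<i'}c(i)c(i')\le8\varepsilon$. It follows that the sum of the $c(i)$ over $S$ exceeds its largest term by at most $80\varepsilon$. This proves the first claim.

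Let $u$ be the middle word of the dominant pair. For a set $\mathcal A$ of words of length at most $\ell$, take $F=v^\ell\mathbf 1_{\mathcal A}$. Then
\[\mu_u(\mathcal A)=(\rho/v)^\ell\,\Sigma(F)/P+o(\Delta),\]
so we can estimate $\mu_u(\mathcal A)$ to within $o(\Delta)$. Do this for each of the $4^\ell$ sets $\{y:\mu_{u'}(y)>\mu_{u''}(y)\}$, where $u',u''\in\{0,1\}^\ell$. By the definition of $\Delta$, the word $u$ is the only word of length $\ell$ that fits all of these estimates to within $\Delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AvgThm}]
For each kept test and each accepted $(\alpha,\beta,\ell)$, record the word $\alpha u\beta$ given by Lemma \ref{Pure}. Every recorded word is a substring of $x$. We claim that every substring of $x$ of length $D$ lies in a recorded word.

Given such a substring, use Lemma \ref{Good}(b) to choose $\alpha$ in the $D$ positions before it and $\beta$ in the $D$ positions after it. These form a pair $(i,\ell)$ with $\ell\le3D$. Choose $J$ so that its $h\Lambda$-neighborhood ends just before the first of these $3D$ positions. Take the test of Lemma \ref{Good}(c), and let $I$ end at the same place as that neighborhood. Since $h\Lambda=o(L)$, our pair has weight at least $1/2-o(1)$. Any other pair of nonzero weight uses a copy of $\alpha$ or $\beta$ more than $L\Lambda$ positions further to the right. These pairs have total weight $n^{-\omega(1)}$. So $(\alpha,\beta,\ell)$ is accepted, and the recorded word is the one belonging to $(i,\ell)$. This proves the claim.

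We now know the set of substrings of $x$ of length $D$. By Lemma \ref{Good}(a), each has a unique successor overlapping it in $D-1$ bits, so this set determines $x$.

The algorithm takes polynomial time. Indeed, $\Delta$ and the laws $\mu_u$ can be found by enumeration in time $2^{O(D)}$, and matches and the polynomials $G$ can be computed by dynamic programming.

For a linear string, use the padding reduction of \cite{NR21}. Append $n$ known uniformly random bits and close up the circle. The result is $\sigma$-random, and its traces can be simulated from ours. After reconstructing it, remove the padding, which occurs only once by Lemma \ref{Good}(a).
\end{proof}

\section{Average Case: Lower Bound}\label{Lower}

\begin{proof}[Proof of Theorem \ref{LowerThm}]
Let $c=1/(2\log(1/\sigma))$ and $m=\lfloor c\log n\rfloor$. Then every word of length $m$ has probability at least $n^{-1/2}$ at every location. By \eqref{WDelta} and \eqref{Crude}, $\Delta(m)=O(W(m)^{-1/7})$. So if $N\le W(m)^{1/8}$, then $N\Delta(m)\le1/2$.

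Cut $x$ into blocks of length $m$ and a remainder. Give the algorithm $N$ traces of each piece separately, from which it can simulate $N$ linear or circular traces of $x$. Considering two words that attain $\Delta(m)$, we see that any guess for a given block is wrong with probability at least $n^{-1/2}(1-N\Delta(m))\ge n^{-1/2}/2$. The blocks, together with their traces, are independent. So $x$ is recovered with probability at most $(1-n^{-1/2}/2)^{\lfloor n/m\rfloor}$. Allowing the answer to be any rotation of $x$ multiplies this by at most $n$, and the result is $o(1)$.
\end{proof}

\section{Conclusion and Future Work}\label{Conclusion}

Several questions remain open.
\begin{enumerate}
\item Do quasipolynomially many traces suffice for every circular string, with no flip?
\item Can the algorithm of Theorem \ref{FlipThm} be made to run in quasipolynomial time?
\item For $\sigma\to0$, do $\exp((\log(\sigma^{-1}\log n))^{O(1)})$ traces suffice for $\sigma$-random strings? Our theorems give this when $\sigma$ is constant, and when $\sigma\le n^{-\Omega(1)}$ with $\sigma n\to\infty$ in the model of Corollary \ref{FlipCor}.
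\end{enumerate}
For the first question, the proof of Theorem \ref{FlipThm}(a) shows that a hard string with $|a_x|\ge n^{-2}$ can have no landmark anywhere. Strings without landmarks do exist, periodic strings being an example. One would need to show that the absence of landmarks forces enough exact structure to reconstruct the string by other means.

\appendix
\section{Omitted Proofs}\label{Omitted}

\subsection{Proof of Lemma \ref{Extra}}\label{ExtraProof}

Let $R=(1+q)/2$ and $\kappa=q/R<1$. The map $\varphi(z)=R(\kappa-z)/(1-\kappa z)$ sends the unit disc onto $|\zeta|<R$, with $\varphi(0)=q$ and $\varphi(\kappa)=0$. Fix $0<z_1<1$ such that $|\varphi(z)-q|\le p/2$ for $|z|\le z_1$. Let $g_j$ be the Taylor coefficients of $G((\varphi(z)-q)/p)$, and define $TG=\sum_{j<J}g_j\kappa^j$.

Cauchy's estimate gives $|g_j|\le z_1^{-j}\sup|G|$. If $G(w)=H(q+pw)$, then the $g_j$ are the coefficients of $H\circ\varphi$. In that case $|g_j|\le M$, and so $|TG-H(0)|\le M\kappa^J/(1-\kappa)$. Take $J=O(\log(M/\delta))$. \qed

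\subsection{Proof of Lemma \ref{Estimate}}\label{EstProof}

We use the notation of Section \ref{OneFlip}. We first identify a family of sums that traces determine, and then write $\Phi$ in terms of them.

\paragraph{Cyclic sums.} Given functions $g_1,\dots,g_m:\{0,1\}\to\{0,1\}$ and complex numbers $z_1,\dots,z_m$, let
\[S_x(g,z)=\sum_{i_1,\dots,i_m}\ \prod_{a=1}^mg_a(x_{i_a})\,z_a^{\gamma_a}.\]
The sum is over tuples of distinct positions of the circle in clockwise order, and $\gamma_a$ counts the positions strictly between $i_a$ and $i_{a+1}$, with $i_{m+1}=i_1$. We take $0^0=1$. The gaps are traced independently, so a trace $\tilde x$ satisfies
\[\BE[S_{\tilde x}(g,w)]=p^mS_x(g,z),\qquad z_a=q+pw_a.\]
Call $z$ \emph{admissible} if each $z_a$ either is zero or satisfies $|z_a|\le1$ and $|z_a-q|\le p(1+1/n)$. Suppose that $z$ is admissible and $m\le B^{118}$. Replace its zero entries by a common variable $\zeta=q+pw$. This gives a polynomial $H(\zeta)$ bounded by $n^m$ on the unit disc. It is the mean of a statistic $G(w)$ bounded by $3(n/p)^m$ for $|w|\le1/2$. Lemma \ref{Extra} with $\delta=\exp(-B^{120})$ now gives
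\begin{equation}\label{CycleBound}
|S_x(g,z)-S_y(g,z)|\le2\delta+\exp(B^{121})\,\TV(\nu_x,\nu_y)\le3\exp(-B^{120}).
\end{equation}

\paragraph{Discretization.} By \eqref{Coeff}, replacing the integral defining $\Phi$ by the average over integer $t$ changes it by at most $e^{-L_0}$. For a packet at an integer $t$, Poisson summation gives
\[\sum_{v\in\BZ}f_x(t+v)G_L(v)e^{-\ii\omega v}=\sum_{a\in\BZ}V_{\omega+2\pi a}f_x(t).\]
By Lemma \ref{Basic}(c), the terms with $a\ne0$ total at most $e^{-L_0}$. Replace the packets by such sums, from the top level down. There are at most $4^{r+1}\le B$ packets, and each discrete kernel has $\ell^1$-norm at most $2$. So the total error is at most $e^{-L_0/2}$. Also write
\[\phi_x(t)=\frac1n\sum_{d=0}^{n-1}x_{t+d}\,e^{-2\pi\ii d/n}.\]

Up to this error, $\Phi(x)$ is a sum over all maps from the vertices of a rooted tree to $\BZ/n\BZ$. The tree has at most $2B^2$ edges: one for each packet, each level-$0$ feature, and each factor $\phi$ or $\bar\phi$. Each leaf requires a given word of length $k$, or the single letter $1$, to end at its position. Each edge contributes a factor that depends on the clockwise distance $d\in[0,n)$ from parent to child. Up to a constant of modulus at most $1$, this factor is either $e^{\pm2\pi\ii d/n}$ or
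\[\mathcal K(d)=\sum_{v\equiv d\ (\mathrm{mod}\ n)}G_L(v)e^{-\ii\omega v},\qquad L_0\le L\le n,\quad|\omega|\le L^{-2/3}.\]

\paragraph{Kernels as mixtures of powers.} The function $G_L(v)e^{v/L}$ is a shifted Gaussian. So it equals $\int e^{\ii\xi v}\gamma(\xi)\,d\xi$, where $|\gamma(\xi)|\le e^{-\xi^2L^2/(4\pi)}$. Put $z_\pm=e^{-1/L+\ii(\xi\pm\omega)}$. Summing separately over $v\ge0$ and $v<0$,
\[\mathcal K(d)=\int\left(\frac{z_-^d}{1-z_-^n}+\frac{z_+^{n-d}}{1-z_+^n}\right)\gamma(\xi)\,d\xi.\]
This mixture has total mass at most $1$. Restricting to $|\xi|\le L^{-2/3}$ changes $\mathcal K$ by at most $e^{-\sqrt{L_0}}$, and there are at most $n^{2B^2+1}$ maps of the tree. So, up to an error $\exp(-B^{40})$, $\Phi$ is a mixture of total mass at most $1$ of tree sums in which each edge contributes $z^d$ or $z^{n-d}$. Here either $z=e^{\pm2\pi\ii/n}$, or $z=e^{-1/L+\ii\theta}$ with $|\theta|\le2L^{-2/3}$. The mixture does not depend on $x$.

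\paragraph{Reduction to cyclic sums.} Fix one such tree sum. Add a vertex for each remaining letter of each leaf word, so that there are $m'\le B^{118}$ vertices in all. Classify the maps by which vertices coincide and by their clockwise order starting from the root. There are at most $(m')^{m'}\le\exp(B^{119})$ classes.

Within a class, each $d$ or $n-d$ is the sum of $1+\gamma_a$ over a fixed set of gaps. The required letters are expressed by the functions $g_a$. The requirement that consecutive letters of a leaf word be adjacent is expressed by setting $z_a=0$ for the gap between them. So each class contributes $S_x(g,z)$ times a constant of modulus at most $1$, where every nonzero $z_a$ is a product of at most $2B^2$ edge parameters.

It remains to check admissibility. Write such a product as $e^{-s+\ii\theta}$. Then $s=\sum1/L=o(1)$, where the sum is over the Gaussian edges involved. By Cauchy--Schwarz,
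\[\theta^2\le2B^2\left(\sum4L^{-4/3}+B^2(2\pi/n)^2\right)\le8B^2L_0^{-1/3}s+o(1/n)=o(s+1/n).\]
Therefore
\[|e^{-s+\ii\theta}-q|^2\le(e^{-s}-q)^2+\theta^2\le p^2-ps/2+o(s+1/n)\le p^2(1+1/n)^2.\]
So \eqref{CycleBound} applies to every class, and
\[|\Phi(x)-\Phi(y)|\le2\exp(-B^{40})+3\exp(B^{119}-B^{120})\le\exp(-B^4).\qquad\qed\]

\subsection{Proof of Lemma \ref{Block}}\label{BlockProof}

Let $\lambda$ be a large integer, $d=\lceil\lambda^{1/10}\rceil$, and $b=d\lambda$. Asymptotics are as $\lambda\to\infty$, uniformly in the biases $\theta_1,\dots,\theta_b$. Fix nonzero smooth real functions $\varphi_1,\varphi_2$ with disjoint compact supports in $(0,1)$. For $1\le j\le d$, choose a unit vector $(\alpha_j,\beta_j)$ such that
\[\psi_j(t)=\alpha_j\varphi_1(t/\lambda-j+1)+\beta_j\varphi_2(t/\lambda-j+1)\]
satisfies the single linear condition
\begin{equation}\label{Insensitive}
\sum_i\theta_i\psi_j'(i)=0.
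\end{equation}
This condition makes the test insensitive, to first order, to a shift of the underlying biases. We have $\sum_i\psi_j(i)^2=\Theta(\lambda)$, and $\psi_j,\psi_j',\psi_j''$ are $O(1),O(\lambda^{-1}),O(\lambda^{-2})$, respectively. Define vectors $Z=Z(w)$ and $S=S(y)$ in $\mathbb R^d$ by
\[Z_j=\sum_i(w_i-\theta_i)\psi_j(i),\qquad S_j=\sum_ty_t\,\psi_j\left(1+\frac{t-1}p\right)-p\sum_i\theta_i\psi_j(i).\]
For constants $c,C>0$ chosen below, let $A(w)$ be the set of words $y$ of length at most $b$ with
\[\langle Z,S\rangle\ge cd\lambda\qquad\text{and}\qquad\|S\|^2\le Cd\lambda.\]

Fix $y$ satisfying the second inequality. Then $\langle Z,S\rangle$ is a linear form in the variables $w_i-\theta_i$ whose squared coefficients sum to $O(d\lambda^2)$. By Hoeffding's inequality, $\BP(y\in A(w))\le e^{-\Omega(d)}\le b^{-10}$ for large $\lambda$.

Now let $y$ be a trace of $w$. Let $\xi_i$ be the indicator that bit $i$ is retained, and put $X_i=\sum_{i'<i}(\xi_{i'}-p)/p$. Then $\BE[X_i^2]=O(b)$ and
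\[S_j=\sum_i\xi_iw_i\psi_j(i+X_i)-p\sum_i\theta_i\psi_j(i).\]
Taylor expansion gives $S_j=pZ_j+N_j+e_j$, where
\begin{align*}
N_j&=\sum_i(\xi_i-p)w_i\psi_j(i)+p\sum_i\theta_i\psi_j'(i)X_i,\\
e_j&=\sum_i(\xi_iw_i-p\theta_i)\psi_j'(i)X_i+O\Big(\lambda^{-2}\sum_iX_i^2\Big).
\end{align*}
The first sum in $e_j$ is a martingale with second moment $O(d)$, and the remainder has mean $O(d^2)$. Thus $\BE\|e\|=O(d^3)=o(\sqrt\lambda)$.

By \eqref{Insensitive}, we may subtract $X_{(j-1)\lambda+1}$ from each $X_i$ in the formula for $N_j$. So $N_j$ depends only on the $w_i$ and $\xi_i$ with $(j-1)\lambda<i\le j\lambda$. It is a linear form in the variables $\xi_i-p$ with bounded coefficients. Hence, given $w$, it has mean zero and variance $O(\lambda)$. It follows that the products $Z_jN_j$ are independent, with mean zero and variance $O(\lambda^2)$. The $Z_j^2$ are also independent, with mean $\Theta(\lambda)$ and variance $O(\lambda^2)$.

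By the inequalities of Chebyshev and Markov, with probability at least $0.9$ we have
\[\|Z\|^2=\Theta(d\lambda),\qquad\langle Z,N\rangle=o(d\lambda),\qquad\|N\|^2=O(d\lambda),\qquad\|e\|=o(\sqrt\lambda).\]
On this event, $\langle Z,S\rangle=p\|Z\|^2+o(d\lambda)$ and $\|S\|^2=O(d\lambda)$. So $y\in A(w)$ for suitable $c$ and $C$ that do not depend on $\lambda$. \qed

\end{document}
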